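\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\lt}{\otimes^{\mathbf{L}}}
\newcommand{\fin}{\hfill$\Box$\medskip}

\title{An elementary proof of the Morita type theorem\\ for cluster categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}
\begin{minipage}{12cm}{\footnotesize\textbf{Abstract.}

\medskip

Let $\cH_1$ and $\cH_2$ be hereditary abelian categories with tilting
objects over an arbitrary field, one of which is derived equivalent to
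a hereditary algebra. A theorem of Zhu states that their cluster
categories are triangle equivalent exactly when their derived
categories are. We give a short proof which uses neither the
classification of hereditary categories nor any previous result on
cluster-tilting objects. It rests on an explicit rule that lifts a
cluster-tilting object to a tilting complex and works in the same way
for every hereditary category with a tilting object.

\medskip

\textbf{Key words.} Cluster categories, hereditary categories, tilting
complexes, derived equivalences.

\textbf{Mathematics Subject Classification.} 16E35, 16G20, 16G70, 18G80.}
\end{minipage}
\end{center}

\begin{center}
\textbf{1. Introduction}
\end{center}

Let $\cH$ be a hereditary abelian category with a tilting object. Its
cluster category $\cC(\cH)$ is obtained from $D^b(\cH)$ by passing to
orbits under $F=\tau^{-1}[1]$. This construction was introduced in
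[BMRRT] as a model for the cluster algebras of Fomin and Zelevinsky,
and Keller [Ke] showed that $\cC(\cH)$ is triangulated. One may ask
whether the derived category can be recovered from it. Zhu
[Z, Theorem 4.1] proved the following Morita type theorem: if $\cH_1$
or $\cH_2$ is derived equivalent to a hereditary algebra, then
$\cC(\cH_1)$ and $\cC(\cH_2)$ are triangle equivalent if and only if
$D^b(\cH_1)$ and $D^b(\cH_2)$ are.

\medskip

Our aim is a simpler proof of this theorem. Its difficulty lies in
lifting a cluster-tilting object to a tilting object of the derived
category. In [Z], Happel's classification of hereditary categories
([H2]; see [HRe] for arbitrary fields) splits this problem into a case
of coherent sheaves and a case of modules, and the second case is
settled by the tilting theory of [BMRRT, Section 3]. The proof also
uses the completion of exceptional objects to tilting objects, the
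description of cluster-tilted algebras as trivial extensions, and a
result of [FGR] on trivial extensions. None of these is needed below.
We quote only standard facts on derived categories, Rickard's Morita
theory, and Keller's construction of the triangulated structure.

\medskip

The idea is as follows. Let $\cU$ be the set of indecomposable objects
of $D^b(\cH)$ lying over the summands of a cluster-tilting object. We
take all successors of the objects $X[-1]$, where $X\in\cU$ lies in a
positive shift of $\cH$, and from each $F$-orbit in $\cU$ we select the
first such successor. The selected objects form a tilting complex.
Indeed, one cone computation shows that their $\tau$-translates are
still successors, which rules out self-extensions, and two universal
extensions show that they generate. No distinction is made between
modules and sheaves, or between representation types.

\medskip

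The existence of a tilting lift is known from [BMRRT, Section 3] and
[Z, Proposition 2.6]; our contribution is its direct construction. The
tools have precedents. Sets of successors are used to construct split
$t$-structures by Chen and Ringel [CR] and by Berg and van Roosmalen
[BR]. Lemma 3.1 is a triangulated version of an argument of Happel and
Ringel [HRi], and the use of universal extensions goes back to Bongartz
[Bo]. Once the lift is found we follow the outline of [Z], with a
grading in place of the trivial extension. This grading is central in
the work of Amiot and Oppermann [AO] on algebras of global dimension
two, for which the analogous theorem fails. The passage from derived
equivalences to equivalences of cluster categories is formal, and we
obtain it from [Ke], as Zhu does. Two related results are the
recognition theorem of Keller and Reiten [KR], which produces an
equivalence with a cluster category rather than a derived equivalence,
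and the reconstruction of a weighted projective line from its cluster
category by Barot, Kussin and Lenzing [BKL].

\medskip

Section 2 fixes the notation, lists the quoted results and treats the
formal implication. The lift is constructed in Section 3, and the
theorem is deduced in Section 4.

\begin{center}
\textbf{2. Basics on derived categories and cluster categories.}
\end{center}

Let $K$ be any field and $D=\Hom_K(-,K)$. Categories and functors are
$K$-linear and algebras are finite dimensional. For an algebra $B$,
$D^b(B)$ is the bounded derived category of finitely generated right
$B$-modules. As in [Z], each hereditary abelian category $\cH$ is
assumed to have finite dimensional Hom- and Ext-spaces and a tilting
object. We put $\cD=D^b(\cH)$, and $\Hom$ without a subscript is taken
in $\cD$. An object $T\in\cD$ is a \emph{tilting complex} if
$\Hom(T,T[k])=0$ for $k\neq0$ and $\add T$ generates $\cD$ as a
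triangulated category. We use the following facts.

\begin{itemize}
\item[(A)] [HRS], [H1]. The endomorphism algebra $B$ of a tilting
object of $\cH$ has finite global dimension, and $\cD\simeq D^b(B)$.
So $\cD$ is Krull--Schmidt and has the Serre functor
$\tau[1]=-\lt_BDB$, that is,
$$\Hom(X,Y[1])\cong D\Hom(Y,\tau X).$$
By the uniqueness of Serre functors, triangle equivalences commute with
$\tau$.

\item[(B)] [Ri1], [Ri2]. If $T\in\cD$ is a tilting complex and
$A=\End_{\cD}T$, there is a triangle equivalence $\cD\to D^b(A)$
sending $T$ to $A$. If two algebras $B_1,B_2$ are derived equivalent,
there is a standard equivalence $-\lt_{B_1}P:D^b(B_1)\to D^b(B_2)$,
where $P$ is a complex of bimodules. The bimodule complexes
$\RHom_{B_1^{\rm op}}(P,B_1)$ and $\RHom_{B_2}(P,B_2)$ are both inverse
to $P$, and hence isomorphic in the derived category of bimodules.

\item[(C)] [Ke, Sections 4 and 9.4]. Let $F=\tau^{-1}[1]$. The
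\emph{cluster category} $\cC=\cC(\cH)$ has the same objects as $\cD$,
and
$$\Hom_{\cC}(X,Y)=\bigoplus_{i\in\mathbf{Z}}\Hom(X,F^iY),$$
with composition respecting the grading by $i$. It has a canonical
triangulated structure for which $\cD\to\cC$ is a triangle functor.
This structure is functorial: if a standard equivalence commutes with
$F$ on the level of bimodule complexes, the functor it induces between
the orbit categories is a triangle functor.
\end{itemize}

\textbf{Proposition 2.1.} {\it If $\cH_1$ and $\cH_2$ are derived
equivalent, then $\cC(\cH_1)$ and $\cC(\cH_2)$ are triangle
equivalent.}

\medskip

\textbf{Proof.} Write $D^b(\cH_j)=D^b(B_j)$ and take
$\Phi=-\lt_{B_1}P$ as in (B). By adjunction,
$$D(DB_1\lt_{B_1}P)\cong\RHom_{B_1^{\rm op}}(P,B_1)\cong
\RHom_{B_2}(P,B_2)\cong D(P\lt_{B_2}DB_2).$$
Thus $DB_1\lt_{B_1}P\cong P\lt_{B_2}DB_2$. Since $F^{-1}$ is given by
$DB_j[-2]$, (C) shows that $\Phi$ induces a triangle functor
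$\cC(\cH_1)\to\cC(\cH_2)$. It acts as $\Phi$ on objects and on each
summand $\Hom(X,F^iY)$, so it is an equivalence. \fin

Let $\ind\cD$ be the set of indecomposable objects of $\cD$ up to
isomorphism. As $\cH$ is hereditary, each $X\in\ind\cD$ lies in a
unique $\cH[n]$; we put $\deg X=n$. If $\Hom(X,Y)\neq0$, then
$\deg Y-\deg X\in\{0,1\}$. Serre duality gives
$\Hom(X,\tau X[1])\neq0$, and therefore
\begin{equation}
\deg\tau X\leq\deg X<\deg FX.
\end{equation}

It follows that $\End_{\cC}X$ is the sum of the local ring
$\End_{\cD}X$ and the square-zero ideal $\Hom(X,FX)$. So it is local,
and $\cC$ is Krull--Schmidt. If $X,Y\in\ind\cD$ are isomorphic in
$\cC$, then $1_X$ is a sum of maps $X\to F^iY\to X$ in $\cD$. One of
them is invertible, so $X\cong F^iY$. Hence the indecomposable objects
of $\cC$ correspond to the $F$-orbits in $\ind\cD$.

An object $M\in\cC$ is \emph{cluster-tilting} if
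$$\add M=\{Z\in\cC\mid\Ext^1_{\cC}(M,Z)=0\}.$$
This property is plainly preserved by triangle equivalences.

\medskip

\textbf{Lemma 2.2} (compare [BMRRT])\textbf{.} {\it Let $\cH$ be the
module category of a hereditary algebra $A$. Then $\Hom(A,F^iA)=0$ for
$i\neq0$, and $A$ is cluster-tilting in $\cC(A):=\cC(\cH)$.}

\medskip

\textbf{Proof.} For $Z\in\ind\cD$, the space $\Hom(A,Z)=H^0(Z)$ is
nonzero exactly when $\deg Z=0$. With (1), this gives the first claim.
It also shows that $\Ext^1_{\cC}(A,Z)=0$ if and only if the $F$-orbit
of $Z$ skips the degree $-1$. Now $F^{-1}$ lowers the degree by two on
shifts of indecomposable projectives, and by one on all other
indecomposables. So an orbit skips the degree $-1$ if and only if it
contains a projective module. \fin

\begin{center}
\textbf{3. Lifting cluster-tilting objects.}
\end{center}

For $X,Z\in\ind\cD$ we write $X\preceq Z$, and call $Z$ a
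\emph{successor} of $X$, if there is a chain $X=X_0,X_1,\dots,X_m=Z$
in $\ind\cD$, with $m\geq0$, such that for each $j\geq1$
$$\Hom(X_{j-1},X_j)\neq0\quad\mbox{or}\quad X_{j-1}=\tau X_j.$$
This preorder is invariant under $\tau^{\pm1}$ and $[\pm1]$, and
$X\preceq Z$ implies $\deg X\leq\deg Z$. Since
$\Hom(X,\tau X[1])\neq0$ and $X[1]=\tau FX$, we have
\begin{equation}
X\preceq\tau X[1]\preceq X[1]\preceq FX.
\end{equation}

\textbf{Lemma 3.1.} {\it If $X\preceq Z$ and $\Hom(X,Z)=0$, then
$X\preceq\tau Z$.}

\medskip

\textbf{Proof.} In a chain from $X$ to $Z$, let $Z'$ be the first term
with $\Hom(X,Z')=0$ and let $Y$ be the term before it. As
$\tau Z'\preceq\tau Z$, it suffices to show $X\preceq\tau Z'$. This is
clear if $Y=\tau Z'$. Otherwise there are nonzero maps $f:X\to Y$ and
$g:Y\to Z'$, and $gf=0$. Form a triangle
$$X\stackrel{f}{\longrightarrow}Y\stackrel{u}{\longrightarrow}C
\stackrel{v}{\longrightarrow}X[1].$$
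Then $g$ factors through $u$, so $\Hom(N,Z')\neq0$ for some
indecomposable summand $N$ of $C$. Suppose that $v$ vanishes on $N$.
Then the inclusion $N\to C$ factors through $u$, so the component
$Y\to N$ of $u$ is a split epimorphism. It is invertible because $Y$ is
indecomposable, and $uf=0$ gives $f=0$, a contradiction. Hence
$D\Hom(X,\tau N)\cong\Hom(N,X[1])\neq0$, and
$X\preceq\tau N\preceq\tau Z'$. \fin

\textbf{Proposition 3.2.} {\it Every cluster-tilting object $M$ of
$\cC$ is isomorphic in $\cC$ to a tilting complex $T\in\cD$.}

\medskip

\textbf{Proof.} (I). \emph{Construction of $T$.} Let
$\cU\subseteq\ind\cD$ be the union of the $F$-orbits of the
indecomposable summands of $M$. As $M$ is cluster-tilting, for
$Z\in\ind\cD$ we have
\begin{equation}
Z\in\cU\iff\Hom(X[-1],Z)=0\ \mbox{ for all }X\in\cU.
\end{equation}
Put
\begin{align*}
\cV&=\{Z\in\ind\cD\mid X[-1]\preceq Z\mbox{ for some }X\in\cU
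\mbox{ with }\deg X\geq1\},\\
\cW&=\{Z\in\cV\mid F^{-1}Z\notin\cV\}.
\end{align*}
The set $\cV$ is closed under successors; in particular, there is no
nonzero map from an object of $\cV$ to an indecomposable outside $\cV$.
It contains no object of negative degree. It contains every $Z$ of
positive degree: if $Z\in\cU$, take $X=Z$; if not, (3) gives $X\in\cU$
with $\Hom(X[-1],Z)\neq0$, and then $\deg X\geq\deg Z$.

By (1) and (2), each $F$-orbit therefore meets $\cW$ exactly once. We
define $T$ by replacing each indecomposable summand of $M$ by its
representative in $\cW$. Then $T\cong M$ in $\cC$, and
$\add T=\add(\cU\cap\cW)$ in $\cD$.

\medskip

(II). \emph{$T$ has no self-extensions.} Let $Y,Y'\in\cU\cap\cW$ and
$k\geq1$. Choose $X\in\cU$ with $\deg X\geq1$ and $X[-1]\preceq Y$. By
(3) and Lemma 3.1, $X[-1]\preceq\tau Y$. So both $Y$ and $\tau Y$ lie
in $\cV$. On the other hand $\tau Y'[-k]\notin\cV$, because
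$\tau Y'[-k]\preceq\tau Y'[-1]=F^{-1}Y'\notin\cV$. It follows that
\begin{align*}
\Hom(Y,Y'[-k])&\cong\Hom(\tau Y,\tau Y'[-k])=0,\\
\Hom(Y',Y[k+1])&\cong D\Hom(Y,\tau Y'[-k])=0.
\end{align*}
Finally $\Hom(T,T[1])=0$ by (3).

\medskip

(III). \emph{$T$ generates $\cD$.} We need two properties of $\cW$.
First, $\add\cW$ is closed under extensions, since it consists of the
objects $E$ with $\Hom(F\cV,E)=0$ and $\Hom(E,\ind\cD\setminus\cV)=0$.
Second,
\begin{equation}
\Ext^1_{\cC}(X,Y)\cong\Hom(X,Y[1])\oplus D\Hom(Y,X[1])
\quad\mbox{for }X,Y\in\add\cW.
\end{equation}
To see this, let $X,Y\in\cW$. The $i$-th summand of the left side is
$$\Hom(X,F^iY[1])\cong D\Hom(Y,F^{-i-1}X[1]).$$
For $i\leq-2$ the first expression vanishes, as
$F^iY[1]\preceq F^{-1}Y\notin\cV$. For $i\geq1$ the second vanishes for
the same reason. The summands $i=0,-1$ give (4).

Now let $Z\in\ind\cD$. After shifting $Z$ we may assume that $Z\in\cV$
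and $Z[-1]\notin\cV$. Then $Z\in\cW$, since $F^{-1}Z\preceq Z[-1]$.
Form triangles
$$Z\longrightarrow Z'\longrightarrow T'\stackrel{a}{\longrightarrow}Z[1],
\qquad
T''\longrightarrow E\longrightarrow Z'\stackrel{b}{\longrightarrow}T''[1],$$
where $T'$ and $T''$ are finite sums of copies of $T$, and the
components of $a$ and $b$ are bases of $\Hom(T,Z[1])$ and
$\Hom(Z',T[1])$ respectively. As $\Hom(T,T[1])=0$, the first triangle
gives $\Hom(T,Z'[1])=0$, and the second then gives
$$\Hom(T,E[1])=0=\Hom(E,T[1]).$$
Both $Z'$ and $E$ lie in $\add\cW$, so $\Ext^1_{\cC}(T,E)=0$ by (4).
Hence $E\in\add(\cU\cap\cW)=\add T$. The two triangles now show that
$Z'$, and then $Z$, belong to the triangulated subcategory generated by
$\add T$. \fin

The following example shows why the usual fundamental domain cannot take
the place of $\cW$.

\medskip

\textbf{Example 3.3.} Let $\cH$ be the category of representations of
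the quiver $1\to2$, with almost split sequence
$0\to X_0\to X_1\to X_2\to0$. Put $X_{j+3}=X_j[1]$ for
$j\in\mathbf{Z}$. Then $FX_j=X_{j+5}$, and $X_i\preceq X_j$ means
$i\leq j$. The cluster-tilting object $M=X_0\oplus X_4$ is the sum of a
module and a shifted projective. It is not a tilting complex, since
$\Hom(X_0,X_4[-1])\neq0$. Here $\cW=\{X_1,\dots,X_5\}$, and the
construction gives the tilting complex $T=X_5\oplus X_4$.

\begin{center}
\textbf{4. The Morita type theorem.}
\end{center}

\textbf{Theorem 4.1} (Zhu)\textbf{.} {\it Let $\cH_1$ and $\cH_2$ be
hereditary abelian categories over a field $K$, with finite dimensional
Hom- and Ext-spaces and with tilting objects. Suppose that one of them
is derived equivalent to a hereditary algebra. Then the following are
equivalent:

{\rm(a)} $D^b(\cH_1)$ and $D^b(\cH_2)$ are triangle equivalent;

{\rm(b)} $\cC(\cH_1)$ and $\cC(\cH_2)$ are triangle equivalent.}

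\medskip

\textbf{Proof.} By Proposition 2.1, (a) implies (b). Assume (b), and
say $D^b(\cH_1)\simeq D^b(H)$ with $H$ hereditary. Then
$\cC(H)\simeq\cC(\cH_1)\simeq\cC(\cH_2)$. By Lemma 2.2, the image of $H$
is a cluster-tilting object of $\cC(\cH_2)$ with endomorphism algebra
$H$. Proposition 3.2 lifts it to a tilting complex
$T\in\cD=D^b(\cH_2)$. Thus we can identify $H$ with the graded algebra
$$\bigoplus_{i\in\mathbf{Z}}\Hom(T,F^iT),$$
whose part of degree zero is $A=\End_{\cD}T$.

We claim that $A$ is hereditary. Let $J=x_1A+\dots+x_nA$ be a right
ideal of $A$. The right ideal $JH$ of $H$ is projective, so the
surjection $(x_1,\dots,x_n):H^n\to JH$ has an $H$-linear section $s$.
Since the $x_j$ have degree zero, sending $x\in J$ to the degree zero
part of $s(x)$ defines an $A$-linear section of
$(x_1,\dots,x_n):A^n\to J$. So $J$ is projective, as claimed.

By (B) there is a triangle equivalence $D^b(\cH_2)\to D^b(A)$ taking $T$
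to $A$, and by (A) it commutes with $F$. Lemma 2.2, now applied to $A$,
gives $\Hom(T,F^iT)=0$ for $i\neq0$. Hence $H=A$, and
$D^b(\cH_2)\simeq D^b(H)\simeq D^b(\cH_1)$. \fin

\end{document}
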